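# A one-cosine proof of the $E_6/D_4$ collapse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salmon proved that every sharp certificate for the four-color linear program of $E_6$ over $D_4$ is independent of the color. Hence this program is sharp exactly when the planar Cohn–Elkies program is sharp. We obtain the theorem from one application of the classical lattice bound to one explicit function. The proof also gives a linear stability estimate for all feasible kernels. Two supplementary sections give short proofs of the attainment and duality theorems of the same paper, and a computer-free proof that its $D_5/A_3$ program is not sharp.

## 1. Statement and previous work

We use $\widehat u(\xi)=\int u(x)e^{-2\pi i x\cdot\xi}\,dx$. Let $G=(\mathbb Z/2)^2$. For $f:\mathbb R^2\times G\to\mathbb R$ and a character $\chi$ of $G$, define the *channel*
$$
f_\chi(x)=\frac14\sum_{y\in G}f(x,y)\chi(y),\qquad\text{so that}\qquad f(x,y)=\sum_\chi f_\chi(x)\chi(y).
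$$
Write $\mathbf 1$ for the trivial character. Call $f$ a *feasible kernel* if it is continuous and integrable, $\widehat{f_\chi}\ge0$ for all $\chi$, and
$$
f(x,0)\le0\quad(|x|\ge\sqrt2),\qquad f(x,y)\le0\quad(|x|\ge1,\ y\ne0).
$$
It is a *magic kernel* if also $f(0,0)=\frac2{\sqrt3}\widehat{f_{\mathbf 1}}(0)>0$.

A *planar magic function* is a continuous integrable $h:\mathbb R^2\to\mathbb R$ such that $\widehat h\ge0$, $h(x)\le0$ for $|x|\ge1$, and $h(0)=\frac2{\sqrt3}\widehat h(0)>0$.

These are the function classes of [Sal]. No smoothness, radial symmetry or rate of decay is assumed.

**Theorem 1.** Every feasible kernel satisfies
$$
f(0,0)-\frac2{\sqrt3}\,\widehat{f_{\mathbf 1}}(0)\ \ge\ \frac13\sum_{\chi\ne\mathbf 1}\|f_\chi\|_\infty. \tag{1}
$$
Consequently:

1. Every magic kernel has $f_\chi\equiv0$ for $\chi\neq\mathbf 1$. Equivalently, $f(x,y)=f_{\mathbf 1}(x)$ for all $y$.
2. A magic kernel exists if and only if a planar magic function exists.

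### Previous work

The program is a colored version of the Cohn–Elkies bound [CE] for the fibered packings of Conway and Sloane [CS]. Statements 1 and 2 are Salmon's collapse theorem [Sal, Theorem 20]. His proof is the only earlier one I know. It has four steps:

- Complementary slackness is established for rotational averages of autocorrelation measures.
- One infinite family of colorings shows that the nontrivial channels are band-limited.
- Further colorings make these channels vanish on all circles of radius $\sqrt{m^2-mn+n^2}\ge\sqrt3$.
- A count of the values of $m^2-mn+n^2$, combined with Jensen's formula, forces the channels to vanish.

A later preprint of OpenAI [OAI] constructs a planar magic function. Given that result, both sides of statement 2 are true. It does not give statement 1, which concerns all magic kernels, and we do not use it.

### What is new

The proof in Section 2 uses none of the four steps above. Its only analytic inputs are Fourier inversion and the Fejér kernel. Inequality (1) is also new. It shows that nearly optimal kernels are nearly independent of the color, as observed numerically in [Sal, Remark 24]. We also derive the cylinder version [Sal, Corollary 21] without any duality theory.

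Sections 3 and 4 treat two other results of [Sal]. They are not needed for the collapse theorem.

## 2. Proof of the collapse theorem

If $u$ is continuous and integrable on $\mathbb R^2$ and $\widehat u\ge0$, then $\widehat u$ is integrable and Fourier inversion holds everywhere [SW, Chapter I, Corollary 1.26]. In particular $\|u\|_\infty=u(0)$.

The following lemma is the lattice case of the Cohn–Elkies bound. We include a proof because our functions have no assumed rate of decay.

**Lemma 2.** Let $\Lambda\subset\mathbb R^2$ be a lattice. Let $F$ be real, continuous and integrable, with $\widehat F\ge0$ and $F\le0$ on $\Lambda\setminus\{0\}$. Then $F(0)\ge\widehat F(0)/\operatorname{covol}\Lambda$.

*Proof.* By a linear change of variables we may assume $\Lambda=\mathbb Z^2$. Let $K_N\ge0$ be the Fejér kernel of period $1$. Then
$$
F(0)\ge\sum_{|m|,|n|<N}\Bigl(1-\frac{|m|}N\Bigr)\Bigl(1-\frac{|n|}N\Bigr)F(m,n)
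=\int_{\mathbb R^2}\widehat F(\xi)K_N(\xi_1)K_N(\xi_2)\,d\xi .
$$
The integrand is nonnegative, and its integral over $[-\frac12,\frac12]^2$ tends to $\widehat F(0)$ as $N\to\infty$. ∎

**Proof of Theorem 1.** Put $h=f_{\mathbf 1}$ and $g=\sum_{\chi\ne\mathbf 1}f_\chi$. Then $\widehat h\ge0$ and $\widehat g\ge0$, and
$$
h(x)-\tfrac13g(x)=\tfrac13\sum_{y\ne0}f(x,y)\le0\qquad(|x|\ge1), \tag{2}
$$
$$
h(x)+g(x)=f(x,0)\le0\qquad(|x|\ge\sqrt2). \tag{3}
$$
Define
$$
\boxed{\,F(x)=h(x)+\tfrac23\cos\bigl(\tfrac{4\pi}3x_1\bigr)\,g(x).\,}
$$
With $\theta=(\frac23,0)$ we have
$$
\widehat F(\xi)=\widehat h(\xi)+\tfrac13\widehat g(\xi-\theta)+\tfrac13\widehat g(\xi+\theta)\ \ge\ \widehat h(\xi)\ \ge\ 0 .
$$

Let $B$ be the hexagonal lattice generated by $(1,0)$ and $(\frac12,\frac{\sqrt3}2)$. Its covolume is $\sqrt3/2$, and its squared lengths are integers. We check that $F\le0$ on $B\setminus\{0\}$.

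- The six vectors of length $1$ have $x_1\in\{\pm1,\pm\frac12\}$. There the cosine equals $-\frac12$, so $F=h-\frac13g\le0$ by (2).
- Every other nonzero vector has $|x|\ge\sqrt2$. Since $x_1\in\frac12\mathbb Z$, the cosine is $-\frac12$ or $1$. So $F$ equals either $h-\frac13g$ or $h+\frac23g=\frac14(h-\frac13g)+\frac34(h+g)$. Both are nonpositive by (2) and (3).

Lemma 2 now gives
$$
f(0,0)-\tfrac13g(0)=F(0)\ge\tfrac2{\sqrt3}\widehat F(0)\ge\tfrac2{\sqrt3}\widehat h(0).
$$
Since $g(0)=\sum_{\chi\ne\mathbf 1}\|f_\chi\|_\infty$, this is (1).

If $f$ is magic, the left side of (1) is zero, which proves statement 1. Then $g=0$, so $h\le0$ for $|x|\ge1$ by (2), and $h(0)=f(0,0)$. Thus $h$ is a planar magic function. Conversely, if $h$ is a planar magic function, then $f(x,y)=h(x)$ is a magic kernel. ∎

**Remark.** The cosine is the real part of the character that three-colors $B$. For an abelian color group of order $q\ge3$, the coefficient $\frac13$ in (2) becomes $\frac1{q-1}$. Replacing the coefficient $\frac23$ in $F$ by $\frac2{q-1}$ then gives (1) with constant $\frac{q-3}{q-1}$. So the collapse occurs because there is a spare color. The constant vanishes for $q=3$, the number of colors in the $D_4/A_2$ program.

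### The cylinder version

Give $\mathbb T=\mathbb R^4/D_4$ its Haar probability measure, and let $\rho(y)$ be the distance from $y\in\mathbb T$ to $0$. The covering radius of $D_4$ is $1$, so $\rho\le1$. The three nonzero elements of $G=D_4^*/D_4\subset\mathbb T$ have $\rho=1$.

A *cylinder magic function* is a real, continuous, integrable, positive definite $\varphi$ on $\mathbb R^2\times\mathbb T$ such that $\varphi(x,y)\le0$ when $|x|^2+\rho(y)^2\ge2$, and $\varphi(0,0)=\frac2{\sqrt3}\int\varphi>0$.

**Corollary 3.** A cylinder magic function exists if and only if a planar magic function exists.

*Proof.* If $h$ is a planar magic function, then $\varphi(x,y)=h(x)$ works, because $\rho\le1$.

Conversely, let $f$ be the restriction of a cylinder magic function $\varphi$ to $\mathbb R^2\times G$. It is continuous and positive definite, and it has the signs required of a feasible kernel.

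For $\varepsilon>0$, the product $\varphi(x,y)e^{-\varepsilon|x|^2}$ is positive definite. Its integral over $x$ is therefore a continuous function on $\mathbb T$ with nonnegative, hence summable, Fourier coefficients. The average of this function over $G$ is the sum of its coefficients at the characters trivial on $G$. That sum is at least the constant coefficient, so
$$
\frac14\sum_{y\in G}\int_{\mathbb R^2} f(x,y)e^{-\varepsilon|x|^2}dx\ \ge\ \int_{\mathbb R^2\times\mathbb T}\varphi(x,y)e^{-\varepsilon|x|^2}dx\,dy .
$$
Let $\varepsilon\to0$. Since $f\le0$ for $|x|\ge\sqrt2$, monotone convergence shows that $f$ is integrable and $\widehat{f_{\mathbf 1}}(0)\ge\int\varphi$. Thus $f$ is a feasible kernel with $0<f(0,0)\le\frac2{\sqrt3}\widehat{f_{\mathbf 1}}(0)$. By (1) it is magic, and Theorem 1 applies. ∎

## 3. Supplement: attainment and duality

Let $X=\mathbb R^k\times A$, with $A$ compact abelian, and let $m$ be Haar measure. Let $\mathcal K$ be the cone of real, continuous, integrable, positive definite functions on $X$. Let $\mathcal K_c$ consist of its compactly supported members. For a closed set $C\subset X$ with $0\notin C$, put
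$$
P=\inf\Bigl\{f(0): f\in\mathcal K,\ f\le0\text{ on }C,\ \int f\,dm=1\Bigr\}.
$$
A *dual feasible* measure is a positive definite measure $\mu=\delta_0+\nu$ with $\nu\ge0$ supported on $C$. Its value is $\widehat\mu(\{0\})$, and $D$ is the supremum of these values.

We use two textbook facts.

**(A)** A real Radon measure $T$ is positive definite if $T(u*\tilde u)\ge0$ for all $u\in C_c(X;\mathbb C)$, where $\tilde u(x)=\overline{u(-x)}$. Such a $T$ is even, and there is a unique measure $\widehat T\ge0$ with $T(u*\tilde u)=\int|\widehat u|^2d\widehat T$. The measure $\widehat T$ is translation bounded, and so is $T$ if $T\ge0$ [BF, §4].

Hence our dual program is the one formulated with tempered measures in [Sal]. Polarization and an approximate identity give $T(f)=\int\widehat f\,d\widehat T$ for all $f\in\mathcal K_c$.

**(B)** If $f\in L^\infty(X)$ and $\int f\cdot(u*\tilde u)\,dm\ge0$ for all $u\in L^1(X)$, then $f$ agrees almost everywhere with a continuous positive definite function [Fol, §3.3].

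**Theorem 4.**

(a) If $U=X\setminus C$ has finite measure and $C=\overline{\operatorname{int}C}$, then $P$ is attained.

(b) $D$ is always attained. If $C=-C$, then $D=P$.

(c) If $f$ and $\mu=\delta_0+\nu$ are feasible and have the same value $z$, then $f=0$ on $\operatorname{supp}\nu$ and $\widehat f=0$ on $\operatorname{supp}(\widehat\mu-z\delta_0)$.

This covers [Sal, Theorems 2–4 and Proposition 7]. Euclidean versions appear in [CdLS, KLM]. On locally compact abelian groups, see [Ram, BRR] for primal attainment and [BFGRR] for strong duality. Salmon imports strong duality from [BFGRR] and proves dual attainment separately. Below, one application of the Hahn–Banach theorem gives both. The functions $\psi_c$ in the proof are a simple form of the sign swap of [BFGRR, Lemma 4.2].

The hypothesis $C=-C$ holds in every packing problem. It is not written in [Sal, Theorem 3], but it is needed. For $X=\mathbb R$ and $C=[1,\infty)$, evenness forces $\mu=\delta_0$, so $D=0$. Evenness also gives $\int f\le2f(0)$, so $P\ge\frac12$.

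*Proof of (a).* Take $v\in C_c(X)$ with $v\ge0$ and $\int v=1$, and with support so small that $\psi=v*\tilde v$ vanishes on $C$. Then $\psi$ is feasible. So $P<\infty$ for every closed $C$ not containing $0$.

A minimizing sequence has $\|f_j\|_\infty=f_j(0)\to P$. It therefore has a weak-$*$ cluster point $f\in L^\infty(X)$ with $\|f\|_\infty\le P$. The following conditions hold for each $f_j$ and are weak-$*$ closed, so they hold for $f$:

- the hypothesis of (B);
- $f\le0$ almost everywhere on $C$;
- $\int_{U\cup E}f\ge1$ for each compact $E\subset C$.

By (B) we may take $f$ continuous and positive definite. Then $f(0)\le P$, and $f\le0$ on $\operatorname{int}C$, hence on $C$. Letting $E$ increase to $C$ shows that $f$ is integrable and $\int f\ge1$. So $f/\int f$ is optimal.

*Proof of (c).* Let $f$ and $\mu$ be any feasible pair, and put $w_R(x,a)=\prod_i(1-|x_i|/R)_+$. Then $fw_R\in\mathcal K_c$, so (A) gives
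$$
f(0)=\int|f|w_R\,d\nu+\int\widehat{fw_R}\,d\widehat\mu .
$$
Both integrands are nonnegative. As $R\to\infty$, Fatou's lemma yields
$$
f(0)\ \ge\ \int|f|\,d\nu+\int\widehat f\,d\widehat\mu\ \ge\ \widehat\mu(\{0\}).
$$
Thus $D\le P$. The equality case gives (c), since $f$ and $\widehat f$ are continuous.

*Proof of (b).* Dual feasible measures are even, so replacing $C$ by $C\cap(-C)$ does not change the dual program. We may therefore assume $C=-C$. Put $L(f)=f(0)-P\int f$. For $u\in C_c(X;\mathbb R)$ define
$$
p(u)=\inf\{L(f): f\in\mathcal K_c,\ f+u\le0\text{ on }C\}.
$$

The set of admissible $f$ is nonempty. Indeed, for $c\in C$ the function
$$
\psi_c=2\psi-\psi(\cdot-c)-\psi(\cdot+c)
$$
lies in $\mathcal K_c$, is nonpositive on $C$, and is negative at $c$. By compactness of $C\cap\operatorname{supp}u$, a large multiple of a finite sum of these functions is admissible.

If $f$ is admissible for $u$ and $f'$ is admissible for $-u$, then $L(f+f')\ge0$ by the definition of $P$. So $p$ is finite. It is subadditive and positively homogeneous, and Hahn–Banach gives a linear functional $\nu\le p$ on $C_c(X;\mathbb R)$.

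If $u\le0$ on $C$, then $f=0$ is admissible, so $\nu(u)\le0$. Hence $\nu$ is a nonnegative Radon measure supported on $C$.

For $f\in\mathcal K_c$, taking $u=-f$ gives $-\nu(f)\le L(f)$. That is, $T=\delta_0+\nu-Pm$ is nonnegative on $\mathcal K_c$. Averaging $\nu$ with its reflection preserves these properties and makes $T$ even. Then $T(u*\tilde u)=T(\operatorname{Re}(u*\tilde u))\ge0$, so $T$ is positive definite.

Thus $\mu=\delta_0+\nu$ is dual feasible, and $\widehat\mu=\widehat T+P\delta_0$. Its value is at least $P$. Since $D\le P$, it is optimal and $D=P$. ∎

## 4. Supplement: the $D_5/A_3$ program is not sharp

Take $X=\mathbb R^2\times\mathbb Z/4$ and $C=\{(x,y):|x|\ge d_y\}$, where
$$
(d_0^2,d_1^2,d_2^2,d_3^2)=(2,\tfrac54,1,\tfrac54).
$$
Cohn and Rajagopal conjecture that the corresponding colored packings have density at most $1$ [CR, Conjecture 4.1]. Salmon proves $P\ge289801/288000$ with a computer-verified certificate, using Li's discrete reduction [Li; Sal, Theorem 26].

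We prove the strict inequality by hand. We do not recover Salmon's explicit constant. The idea of forcing band-limitation through rotations comes from his proof of the collapse theorem.

**Theorem 5.** For this program, $P>1$.

*Proof.* Let $\mu$ have the following atoms, where $m,n\in\mathbb Z$.

| position | color | mass of each atom |
|---|---|---|
| $(m,0)$ | $2m$ | $1$ |
| $(m,\pm1)$ | $2m+2$ | $1/2$ |
| $(m,n)$ with $n\ne0,\pm1$ | $0$ and $2$ | $1/4$ |
| $(m+\frac12,n)$ with $n\ne0$ | $1$ and $3$ | $1/4$ |

Every atom except the origin lies in $C$. Let $\mu_y$ be the part of color $y$, and set $M_j=\sum_y i^{-jy}\mu_y$. The restriction of $\widehat\mu$ to the $j$th character of $\mathbb Z/4$ is $\widehat{M_j}$.

Write $\delta_S$ for counting measure on $S$, and put $\sigma_\pm=\frac12(\delta_{\mathbb Z}\pm\delta_{\mathbb Z+1/2})$. The table gives
$$
M_0=\sigma_+\otimes\delta_{\mathbb Z}+\sigma_-\otimes\delta_0,\qquad
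M_2=\sigma_-\otimes\delta_{\mathbb Z}+\sigma_+\otimes\delta_0,
$$
$$
M_1=M_3=(\delta_{2\mathbb Z}-\delta_{2\mathbb Z+1})\otimes(\delta_0-\tfrac12\delta_1-\tfrac12\delta_{-1}).
$$
In frequency coordinates $(s,t)$, Poisson summation gives
$$
\widehat{M_0}=\delta_{2\mathbb Z}\otimes\delta_{\mathbb Z}+\delta_{2\mathbb Z+1}\otimes dt,\qquad
\widehat{M_2}=\delta_{2\mathbb Z+1}\otimes\delta_{\mathbb Z}+\delta_{2\mathbb Z}\otimes dt,
$$
$$
\widehat{M_1}=\widehat{M_3}=\delta_{\mathbb Z+1/2}\otimes(1-\cos2\pi t)\,dt .
$$
These measures are nonnegative. So $\mu$ is dual feasible with value $1$, and $P\ge1$.

Suppose $P=1$. By Theorem 4(a) there is an optimal $f$. Averaging over rotations, we may take it radial in $x$. Put $f_j=\frac14\sum_y i^{-jy}f(\cdot,y)$ and $h=f_0$.

By Theorem 4(c), $\widehat{f_2}$ vanishes on the line $s=0$, and $\widehat h$ vanishes on the line $s=1$. Both functions are radial. Hence $f_2\equiv0$, and $\widehat h(\xi)=0$ for $|\xi|\ge1$.

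Since $f_2\equiv0$,
$$
2h(x)=f(x,0)+f(x,2)=f(x,1)+f(x,3).
$$
Theorem 4(c) and the last two rows of the table now give $h(m/2,2)=0$ for all $m\in\mathbb Z$. On the other hand,
$$
h(x_1,2)=\int_{-1}^1H(s)e^{2\pi i s x_1}\,ds,\qquad\text{where}\quad H(s)=\int\widehat h(s,t)e^{4\pi i t}\,dt .
$$
So every Fourier coefficient of $H$ on $[-1,1]$ is zero, and $h(\cdot,2)\equiv0$. As $h$ is radial, it vanishes for $|x|\ge2$.

It follows that $\widehat h$ is real analytic. It also vanishes for $|\xi|\ge1$, so it is identically zero. This contradicts $\widehat h(0)=1$. ∎
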